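\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mp}{Mp}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\stwomat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[Generating weights for cyclic Weil representations]
{An elementary computation of the generating weights for the cyclic Weil representation of dimension $2p^r$}
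\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Candelori, Franc and Kopp for the generating weights of the Weil representation attached to the cyclic quadratic module of order $2p^r$, and for their limiting distribution. The proof uses no Riemann--Roch theorem, Serre duality, trace formula or classification of forms of weight $1/2$. A Wronskian of theta series yields linear equations for the multiplicities. The two extreme weights are excluded because, in weight $1/2$, a Hecke operator reduces modulo its prime to a shift.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine by elementary means the generating weights of the module $M(\rho)$ of vector-valued modular forms, where $\rho$ is the Weil representation of $(\ZZ/2p^r\ZZ,\,x^2/4p^r)$ and $p\geq 5$ is prime. The answer is due to Candelori, Franc and Kopp \cite{CFK}. It has three parts: a class number formula for the trace of the exponent matrix $L$, a table of multiplicities in terms of $\Tr(L)$, and a limiting distribution. These are Theorem \ref{t:TrL}, Theorem \ref{t:main} and Corollary \ref{c:limit} below.

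The proof in \cite{CFK} finds $\dim M_k(\rho)$ for every $k$. It applies Riemann--Roch and Serre duality on the stack $\PP(8,12)$ and evaluates the elliptic terms by Gauss sums. In weights $1/2$ and $3/2$ it appeals to theorems of Skoruppa \cite{SkoThesis,SkoCritical}, which rest on the Serre--Stark theorem \cite{SS} and on the invariants of Weil representations. The older approach through Jacobi forms \cite[\S\S 5, 8--10]{EZ} also depends on Skoruppa's work in the lowest weights.

We work with the generators themselves and need no dimension formula. Section \ref{s:forms} shows that derivatives of theta series give a basis once $\Delta$ is inverted. This determines the generating weights modulo $4$ and modulo $6$, and a determinant gives their sum. For each parity these are five linear conditions. There are also five unknown multiplicities, provided that the weights $1/2$ and $23/2$ do not occur.

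That proviso is the deepest input of the earlier proofs, and it is where we save the most. The theta basis shows at no extra cost that our spaces are spanned by forms with integer coefficients. In Section \ref{s:hecke} we observe that in weight $1/2$ the Hecke operator at $\ell$ acts modulo $\ell$ as a one-sided shift on certain sequences of coefficients. A shift preserves no nonzero finite-dimensional space, so these sequences vanish. A short induction on $r$ then excludes both weights. Section \ref{s:special} contains this induction, together with a recursion that replaces the prime power character sums of \cite{CFK}. Besides the basic theory of level one forms and of the Jacobi group, the proof uses only the theta transformation law and Dirichlet's class number formula.

Several of the ideas are borrowed. Playing Hecke operators against bounded denominators is the idea of Serre and Stark \cite{SS}; our version needs no eigenforms, newforms or $L$-functions. The vanishing statement it proves is Skoruppa's. The theta Wronskians are known \cite{Kramer,DasPal}, and the integrality they yield is a case of a theorem of McGraw \cite{McGraw}. Freeness is proved as in \cite[\S 8]{EZ} and \cite{MM}. The formula for the sum of the weights appears in \cite{Gannon,CF}, and the argument we give for it is also used by Li, Wang and Zhang \cite{LWZ}. Bantay \cite{Bantay1,Bantay2} studied generating weights through the elliptic points and duality. Finally, class numbers already enter dimension formulas for Jacobi forms in \cite[\S 10]{EZ}. We prove all that we need from these sources.

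\emph{Notation and terminology}: We write $e(x)=e^{2\pi i x}$, and $q=e(\tau)$ for $\tau$ in the upper half-plane $\frakh$. The fractional part of $x$ is $\{x\}\in[0,1)$, and $\leg{\cdot}{\cdot}$ is the Kronecker symbol. We put $R=\CC[E_4,E_6]$ and $\Delta=\eta^{24}=(E_4^3-E_6^2)/1728$. Throughout, $m$ is an odd positive integer.

\section{Vector-valued modular forms for the Weil representation}
\label{s:forms}

Let $V$ be the space of vectors $(v_x)$ indexed by $x\in\ZZ/2m\ZZ$. The Weil representation $\rho$ is the unitary representation of $\Mp_2(\ZZ)$ on $V$ in which the standard generators act by
\[
(\rho(T)v)_x=e\Big(-\frac{x^2}{4m}\Big)v_x,\qquad
(\rho(S)v)_x=\frac{e(1/8)}{\sqrt{2m}}\sum_{y\bmod 2m}e\Big(\frac{xy}{2m}\Big)v_y .
\]
Its complex conjugate $\rho^*$ is dual to it under $\langle u,v\rangle=\sum_x u_xv_x$.

A \emph{weakly holomorphic form} of weight $k\in\frac12\ZZ$ for $\rho$ is a holomorphic map $f\colon\frakh\to V$ with
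\[
f(\tau+1)=\rho(T)f(\tau),\qquad f(-1/\tau)=\sqrt{\tau}^{\,2k}\rho(S)f(\tau),
\]
whose $q$-exponents are bounded below. It lies in $M_k(\rho)$ if the exponents are nonnegative, and in $S_k(\rho)$ if they are positive. We set $M(\rho)=\bigoplus_kM_k(\rho)$, and use the same notation for other representations. Note that $M_k(\rho)=M_k(\rho^*)=0$ for $k<0$. Indeed, the invariant function $\Im(\tau)^k\|f(\tau)\|^2$ is then bounded, so $f\to0$ uniformly as $\Im(\tau)\to0$, and all Fourier coefficients vanish.

For $\nu\in\{0,1\}$ let $\rho_\nu$ and $\rho_\nu^*$ be the restrictions of $\rho$ and $\rho^*$ to the subspace $V_\nu$ on which $v_{-x}=(-1)^\nu v_x$. As coordinates on $V_\nu$ we use the $v_x$ with
\[
x\in I_\nu=\{\nu,\nu+1,\dots,m-\nu\},\qquad d=|I_\nu|=m+1-2\nu .
\]
In these coordinates the pairing has a diagonal matrix $G$ with entries $1$ or $2$. Since $(\rho(S)^2v)_x=iv_{-x}$, nonzero forms for $\rho_\nu$ have weight in $\nu-\frac12+2\ZZ$, and those for $\rho_\nu^*$ have weight in $\nu+\frac12+2\ZZ$. The \emph{exponent matrix} $L$ is the diagonal operator on $V$ with entries $\{-x^2/4m\}$, and $L_\nu$ is its restriction to $V_\nu$.

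The vector $\vartheta$ with components $\vartheta_x(\tau,z)=\sum_{s\equiv x\,(2m)}q^{s^2/4m}e(sz)$ satisfies
\begin{equation}\label{eq:theta}
\vartheta(-1/\tau,z/\tau)=\sqrt\tau\,e(mz^2/\tau)\,\rho^*(S)\vartheta(\tau,z)
\end{equation}
by Poisson summation \cite[\S 5]{EZ}. Taking its value and its derivative at $z=0$, we get forms
\[
\theta^{(\nu)}\in M_{\nu+1/2}(\rho^*_\nu),\qquad \theta^{(\nu)}_x=\sum_{s\equiv x\,(2m)}s^\nu q^{s^2/4m}.
\]

\begin{lem}\label{l:det}
Let $u_1,\dots,u_d$ be weakly holomorphic forms of weights $k_1,\dots,k_d$, all for $\rho_\nu$ or all for $\rho_\nu^*$. Suppose that the matrix with these columns is $U=q^\Lambda(U_0+O(q))$, with $\Lambda$ diagonal and $U_0$ invertible. Then $\det U$ has no zero on $\frakh$ if and only if $\sum k_j=12\Tr(\Lambda)$.

In that case $\det U=\det(U_0)\,\eta^{24\Tr(\Lambda)}$, and the pointwise dual basis $u_1^\vee,\dots,u_d^\vee$ consists of weakly holomorphic forms of weights $-k_j$ for the dual representation. Its matrix is $G^{-1}(U^{t})^{-1}=q^{-\Lambda}\,O(1)$.
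\end{lem}

\begin{proof}
Characters of $\Mp_2(\ZZ)$ have order dividing $24$. Hence $(\det U)^{24}/\Delta^{24\Tr(\Lambda)}$ is a level one form of weight $24(\sum k_j-12\Tr(\Lambda))$ with nonzero constant term. By the valence formula it has no zeros exactly when its weight is $0$, and it is then constant. The assertions on the dual basis follow by taking inverse transposes.
\end{proof}

\begin{prop}\label{p:theta}
\leavevmode
\begin{itemize}
\item[(i)] The weakly holomorphic forms for $\rho_\nu$ have a basis over $R[\Delta^{-1}]$ with weights $\nu-\frac12-2x$, $x\in I_\nu$.
\item[(ii)] Each of $M_k(\rho)$ and $M_k(\rho^*)$ is finite-dimensional and is spanned by forms with integer Fourier coefficients.
\end{itemize}
\end{prop}

\begin{proof}
The Serre derivative $\partial=q\frac{d}{dq}-\frac k{12}E_2$ takes weight $k$ to weight $k+2$. Put $u_j=\partial^{j-1}\theta^{(\nu)}$ for $1\le j\le d$; the weights of these forms are $2x+\frac12-\nu$, $x\in I_\nu$. For $x\in I_\nu$ the series $\theta_x^{(\nu)}$ begins with a nonzero multiple of $q^{x^2/4m}$, and $\partial^{j-1}$ multiplies that term by a monic polynomial of degree $j-1$ in $x^2/4m$. So $U=q^\Lambda(U_0+O(q))$ with $\Lambda=\operatorname{diag}(x^2/4m)$, and $U_0$ is invertible by Vandermonde's determinant. Lemma \ref{l:det} provides a dual basis, because
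\[
\sum_{x\in I_\nu}\Big(2x+\frac12-\nu\Big)=\frac{(m\pm1)(2m\pm1)}2=12\sum_{x\in I_\nu}\frac{x^2}{4m},
\]
where the sign is $(-1)^\nu$. Weakly holomorphic forms $f$ for $\rho_\nu$ and $g$ for $\rho_\nu^*$ now have unique expansions
\[
f=\sum_j\langle f,u_j\rangle\,u_j^\vee,\qquad g=\sum_j\langle u_j^\vee,g\rangle\,u_j .
\]
The pairings are weakly holomorphic forms of level one, that is, elements of $R[\Delta^{-1}]$. This proves (i).

The $u_j$ have rational coefficients with bounded denominators. So do the $u_j^\vee$, by Cramer's rule and the formula for $\det U$. If $f$ and $g$ are holomorphic at the cusp, then the pairings lie in $\Delta^{-m}R$. Thus each space in (ii) lies in the span of finitely many weakly holomorphic forms of weight $k$ with integer coefficients. It is cut out there by rational linear equations, namely the vanishing of all terms with negative exponent. This proves (ii).
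\end{proof}

\begin{prop}\label{p:weights}
The $R$-module $M(\rho_\nu)$ has a homogeneous basis $f_1,\dots,f_d$. Its weights $k_1,\dots,k_d$, called the generating weights, have the following properties.
\begin{itemize}
\item[(i)] As multisets, $(k_j)_j$ and $(\nu-\frac12-2x)_{x\in I_\nu}$ agree modulo $4$, and they agree modulo $6$.
\item[(ii)] $\sum_jk_j=12\Tr(L_\nu)$.
\item[(iii)] $S_{12-k_j}(\rho^*)\neq0$ for every $j$.
\end{itemize}
\end{prop}

\begin{proof}
Write $M=M(\rho_\nu)$, and choose homogeneous $f_j$ lifting a basis of $M/(E_4,E_6)M$. They generate $M$, by induction on the weight. Suppose that $\sum g_jf_j=0$ is a nontrivial homogeneous relation. We may assume that $E_4$ does not divide every $g_j$. Then $\sum a_jE_6^{b_j}f_j\in E_4M$ for some constants $a_j$, not all zero. Since $E_4$ and $E_6$ have no common zero, $E_6f\in E_4M$ implies $f\in E_4M$. Cancelling the lowest power of $E_6$ that occurs, we get a linear relation among the $f_j$ in $M/(E_4,E_6)M$, a contradiction. So the $f_j$ are a basis.

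They are therefore also an $R[\Delta^{-1}]$-basis of the module $M[\Delta^{-1}]$ of weakly holomorphic forms, and Proposition \ref{p:theta} gives a second one. In particular there are $d$ of them. The quotient of $M[\Delta^{-1}]$ by $E_6$ is free over $\CC[E_4^{\pm1}]$. The dimension of its weight $k$ part counts the members of either basis that have weight congruent to $k$ modulo $4$. Exchanging $E_4$ and $E_6$ gives the same conclusion modulo $6$, and (i) follows.

The matrix of the $f_j$ has the form $F=q^{L_\nu}(F_0+O(q))$. It is invertible at each point of $\frakh$, since the $u_j^\vee$ are $R[\Delta^{-1}]$-combinations of its columns. We claim that $F_0$ is invertible too. Suppose that $F_0a=0$, and take a large $K\in\nu-\frac12+2\ZZ$. With $E_w$ the normalized Eisenstein series, $\sum a_jE_{K-k_j}f_j$ then lies in $\Delta M$. So $\Delta$ divides every $a_jE_{K-k_j}$, and $a=0$.

Lemma \ref{l:det} now gives (ii). It also shows that $\Delta f_j^\vee=q^{1-L_\nu}\,O(1)$ is a nonzero cusp form of weight $12-k_j$, which gives (iii).
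\end{proof}

\section{Hecke operators in weight $1/2$}
\label{s:hecke}

In this section $X$ is either $M_{1/2}(\rho)$ or $M_{1/2}(\rho^*)$, and $\ell$ is a prime not dividing $m$, possibly $2$. We expand $f\in X$ as
\[
f_x=\sum_{D\equiv x^2\,(4m)}c_f(D,x)\,q^{|D|/4m},
\]
with $D\le0$ for $\rho$ and $D\geq0$ for $\rho^*$. A \emph{discriminant} is an integer congruent to $0$ or $1$ modulo $4$. As $m$ is odd, an index $(D,x)$ amounts to a discriminant $D$ together with a square root of $D$ modulo $m$. So the index $(D/\ell^2,x/\ell)$ makes sense when $D/\ell^2$ is a discriminant. Otherwise we put $c_f(D/\ell^2,x/\ell)=0$.

The next lemma describes $\ell$ times the usual Hecke operator (see \cite[\S 4]{EZ} and \cite[\S 7]{BO}). We recall the standard construction for completeness.

\begin{lem}\label{l:hecke}
There is a linear map $H\colon X\to X$ such that
\[
c_{Hf}(D,x)=\ell\,c_f(\ell^2D,\ell x)+\leg D\ell c_f(D,x)+c_f(D/\ell^2,x/\ell).
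\]
\end{lem}

\begin{proof}
Consider $\rho$ first. Put $\ee_{D,s}=e\big((s^2\tau-D\tau)/4m+sz\big)$ and $\phi=\langle f,\vartheta\rangle=\sum c_f(D,s)\ee_{D,s}$. Let $\gamma=\stwomat abcd\in\SL_2(\RR)$ and $(\lambda,\mu)\in\ZZ^2$ act by
\[
\phi|\gamma=\frac1{c\tau+d}\,e\Big(\frac{-mcz^2}{c\tau+d}\Big)\phi\Big(\gamma\tau,\frac z{c\tau+d}\Big),\qquad
\ee_{D,s}|(\lambda,\mu)=e(s\mu)\,\ee_{D,s+2m\lambda}.
\]
By \eqref{eq:theta}, the modularity of $f$ is equivalent to the invariance of $\phi$ under $\SL_2(\ZZ)\ltimes\ZZ^2$. Summing over the cosets of integer matrices of determinant $\ell^2$ gives the $\SL_2(\ZZ)$-invariant function
\[
\Phi=\sum_{ad=\ell^2}\frac1d\sum_{b\bmod d}\phi\Big(\frac{a\tau+b}d,\frac{az}\ell\Big)
=\sum_{D,y}\ \sum_{a\mid(\ell^2,\,\ell y,\,n)}c_f\Big(\frac{\ell^2D}{a^2},\frac{\ell y}a\Big)\ee_{D,y},
\]
where $\ell y$ and $n=(y^2-D)/4m$ run over the integers. The expansion shows that $\ell\ZZ^2$ fixes $\Phi$. Hence $\ell^{-1}\sum_{\lambda,\mu\bmod\ell}\Phi|(\lambda,\mu)$ is invariant under $\SL_2(\ZZ)\ltimes\ZZ^2$.

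Only the $\ee_{D,s}$ with $s\in\ZZ$ occur in this function. The coefficient of $\ee_{D,s}$ is the inner sum above, added over $y=s+2m\lambda$ for $\lambda\bmod\ell$. The terms $a=1$ give $\ell\,c_f(\ell^2D,\ell s)$. Since $n$ is a quadratic polynomial in $\lambda$ with leading coefficient $m$ and discriminant $D$, it has $1+\leg D\ell$ roots modulo $\ell$. So the terms $a=\ell$ give $(1+\leg D\ell)c_f(D,s)$. A term $a=\ell^2$ occurs exactly when $D/\ell^2$ is a discriminant. It then occurs once, and equals $c_f(D/\ell^2,s/\ell)$. We have thus constructed $Hf+f$.

For $\rho^*$ the proof is the same, with $\bar f$ in place of $f$, with $D\bar\tau$ in place of $D\tau$, and with $1/|c\tau+d|$ as the first factor of $\phi|\gamma$.
\end{proof}

\begin{prop}\label{p:shift}
Let $(D,x)$ be an index such that $D/\ell^2$ is not a discriminant, and let $\chi=\leg D\ell$. For $f\in X$ and $j\ge0$ put $a_j=c_f(\ell^{2j}D,\ell^jx)$. If $\chi=0$, then $a_j=0$ for all $j$. If $\chi=\pm1$, then $a_{j+1}=\chi a_j$ for all $j$.
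\end{prop}

\begin{proof}
Define a sequence $b(f)$ by $b_j=a_j$ if $\chi=0$, and by $b_j=a_{j+1}-\chi a_j$ if $\chi=\pm1$. We must show that $b(f)=0$. Applying $H$ replaces $a_0$ by $\ell a_1+\chi a_0$, and $a_j$ by $\ell a_{j+1}+a_{j-1}$ for $j\geq1$. In both cases it follows that $b(Hf)=A\,b(f)$, where
\[
A(b_0,b_1,b_2,\dots)=(0,b_0,b_1,\dots)+\ell\,(b_1,b_2,b_3,\dots).
\]
By Proposition \ref{p:theta}(ii), the $A$-stable space $b(X)$ is finite-dimensional and is spanned by integer sequences. If it is nonzero, it contains an integer sequence $w\not\equiv0\pmod\ell$. But $A$ is the right shift modulo $\ell$. So $w,Aw,A^2w,\dots$ are linearly independent modulo $\ell$, hence over $\QQ$, and hence over $\CC$. This is a contradiction.
\end{proof}

\section{The case $m=p^r$}
\label{s:special}

From now on $m=p^r$, where $p$ is an odd prime.

\subsection{Computation of $\Tr(L)$}

Let $h_p$ be the class number of $\QQ(\sqrt{-p})$, except that we put $h_3=\frac13$.

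\begin{thm}\label{t:TrL}
For $r\geq1$ we have
\[
\Tr(L)=p^r-\Big\{\frac{p^r}4\Big\}p^{\lfloor r/2\rfloor}+\frac{p^{\lfloor (r+1)/2\rfloor}-1}{2(p-1)}\cdot
\begin{cases}
h_p&\text{if }p\equiv1\pmod4,\\
4h_p+1&\text{if }p\equiv3\pmod8,\\
2h_p+1&\text{if }p\equiv7\pmod8.
\end{cases}
\]
\end{thm}

\begin{proof}
Let $B(t)=\{t\}-\frac12$. For a function $g$ on $\ZZ$ of period $N$, put
\[
\beta(g)=-\sum_{a\bmod N}g(a)B(a/N).
\]
This is independent of the chosen period, because $\sum_{j\bmod n}B((t+j)/n)=B(t)$. Since $B(-t)=-B(t)$ for $t\notin\ZZ$, we have $\beta(g)=0$ when $g$ is even and $g(0)=0$. If $\chi$ is a Dirichlet character and $\one_n$ is the indicator function of $n\ZZ$, then $\beta(\chi\one_n)=\chi(n)\beta(\chi)$. Dirichlet's class number formula says that $\beta(\chi)=2h/w$ when $\chi$ is the character of an imaginary quadratic field with class number $h$ and $w$ roots of unity.

Put $\psi=\leg\cdot p$ and $\omega=\leg{-4}\cdot$, and consider
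\[
t_r=\Tr(L)-p^r=\sum_{x\bmod 2p^r}B(-x^2/4p^r).
\]
For $r\geq1$, squaring maps the $x$ prime to $p$ two-to-one onto the classes $a\bmod4p^r$ with $\psi(a)=1$ and $a\equiv0,1\pmod4$. These $x$ therefore contribute
\[
C=\tfrac12\,\beta\big((\psi^2+\psi)(\omega+1-\one_2+2\cdot\one_4)\big),
\]
which does not depend on $r$. The multiples of $p$ contribute $p\,t_{r-2}$ when $r\geq2$. Thus
\[
t_0=-\tfrac14,\qquad t_1=C-\{p/4\},\qquad t_r=C+p\,t_{r-2},
\]
and by induction
\[
t_r=-\Big\{\frac{p^r}4\Big\}p^{\lfloor r/2\rfloor}+\frac{p^{\lfloor(r+1)/2\rfloor}-1}{p-1}\,C .
\]
To evaluate $C$, discard the even function $\psi^2(1-\one_2+2\cdot\one_4)$, and use $\psi^2=1-\one_p$ and $\beta(\omega)=\frac12$. This gives
\[
2C=\tfrac12(1-\omega(p))+\beta(\psi\omega)+(3-\psi(2))\beta(\psi).
\]
If $p\equiv1\pmod4$, then $\psi$ is even and $\beta(\psi\omega)=h_p$. If $p\equiv3\pmod4$, then $\psi\omega$ is even and $\beta(\psi)=h_p$. The three cases follow.
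\end{proof}

\subsection{Critical weights}

\begin{prop}\label{p:vanishing}
For all $r\geq0$ we have $M_{1/2}(\rho)=0$ and $S_{1/2}(\rho^*)=0$.
\end{prop}

\begin{proof}
Let $f$ lie in either space, and let $(D,x)$ be an index with $D\neq0$ prime to $m$. If $D$ is not a square, apply Proposition \ref{p:shift} with a prime $\ell$ dividing the discriminant of $\QQ(\sqrt D)$. We are in the case $\chi=0$, so $c_f(D,x)=0$. If $D$ is a square, which happens only for $\rho^*$, then the case $\chi=1$ removes the prime factors of $D$ one at a time. The only square roots of $1$ modulo $p^r$ are $\pm1$, and $f_{-1}=f_1$ in this case. Hence $c_f(D,x)=c_f(1,1)$.

The same holds for $\theta^{(0)}$, whose coefficient at $(1,1)$ is nonzero. So there is a constant $\kappa$, with $\kappa=0$ in the case of $\rho$, such that $g=f-\kappa\theta^{(0)}$ satisfies $c_g(D,x)=0$ for all $D\neq0$ prime to $m$.

If $r=0$, then $g$ is a constant of weight $1/2$, so $g=0$. As $\theta^{(0)}$ is not a cusp form, $f=0$.

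If $r\geq1$, then $g_x=0$ for $p\nmid x$. The transformation law under $S$ then shows that $g_{x+2m/p}=g_x$ for all $x$. In the case of $\rho^*$, the constant terms of $g_0$ and $g_{2m/p}$ are $-\kappa$ and $0$. So $\kappa=0$ and $g=f$ in both cases.

For $r=1$ we have $f_x=f_{x+2}$, and $p$ cannot divide both $x$ and $x+2$, so $f=0$. For $r\geq2$ put $m'=m/p^2$. Then $f_{py}$ depends only on $y\bmod2m'$, and
\[
\frac1{\sqrt{2m}}\sum_{y\bmod 2m}e\Big(\pm\frac{pxy}{2m}\Big)f_y=\frac1{\sqrt{2m'}}\sum_{y\bmod 2m'}e\Big(\pm\frac{xy}{2m'}\Big)f_{py}.
\]
Since also $(py)^2/4m=y^2/4m'$, the vector $(f_{py})_y$ lies in the corresponding space for $m'$. It vanishes by induction, and so does $f$.
\end{proof}

\subsection{Generating weights and their distribution}

Assume now that $p\geq5$ and $r\geq1$. Following \cite{CFK}, put
\[
\delta=\frac18\left(2+\leg{-1}{p^r}\right),\qquad \epsilon_\pm=\frac16\left(1\pm\leg{p^r}3\right).
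\]

\begin{thm}\label{t:main}
The $R$-module $M(\rho)$ is free of rank $2p^r$. The multiplicities $\mu_k$ of its generating weights are those of Table \ref{table}, with $\Tr(L)$ as in Theorem \ref{t:TrL}. No other weight occurs; in particular $\mu_{1/2}=\mu_{23/2}=0$.
\end{thm}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.35}
\centering
\begin{tabular}{r|l}
$k$&$\mu_k$\\ \hline
$3/2$&$\frac{13}{24}(p^r+1)-\frac12\Tr(L)-\delta-\epsilon_+$\\
$5/2$&$\frac{15}{24}(p^r-1)-\frac12\Tr(L)+\delta$\\
$7/2$&$\frac{17}{24}(p^r+1)-\frac12\Tr(L)-\delta+\epsilon_+$\\
$9/2$&$\frac{19}{24}(p^r-1)-\frac12\Tr(L)+\delta+\epsilon_-$\\
$11/2$&$\frac13(p^r+1)+\epsilon_+$\\
$13/2$&$\frac13(p^r-1)-\epsilon_-$\\
$15/2$&$-\frac5{24}(p^r+1)+\frac12\Tr(L)+\delta-\epsilon_+$\\
$17/2$&$-\frac7{24}(p^r-1)+\frac12\Tr(L)-\delta-\epsilon_-$\\
$19/2$&$-\frac9{24}(p^r+1)+\frac12\Tr(L)+\delta$\\
$21/2$&$-\frac{11}{24}(p^r-1)+\frac12\Tr(L)-\delta+\epsilon_-$
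\end{tabular}
\vspace{8pt}
\caption{Multiplicities of the generating weights for $m=p^r$, $p\geq5$.}
\label{table}
\end{table}

\begin{proof}
We have $M(\rho)=M(\rho_0)\oplus M(\rho_1)$, so freeness and the rank come from Proposition \ref{p:weights}. Fix $\nu$, and let $k$ be a generating weight of $M(\rho_\nu)$. Then $M_k(\rho)$ and $S_{12-k}(\rho^*)$ are both nonzero, so $\frac12<k<\frac{23}2$ by Proposition \ref{p:vanishing}. Hence $k=\nu-\frac12+2i$ with $1\le i\le5$. Let $n_i$ be the multiplicity of this weight.

Half of the $d$ elements of $I_\nu$ are even. Let $N_a$ be the number congruent to $a$ modulo $3$. By Proposition \ref{p:weights}(i), the indices $i$ are distributed like the $-x$, $x\in I_\nu$, both modulo $2$ and modulo $3$. Therefore
\begin{equation}\label{eq:four}
n_3=N_0,\qquad n_2=N_1-n_5,\qquad n_1=\frac d2-N_0-n_5,\qquad n_4=\frac d2-N_1+n_5 .
\end{equation}
These give $\sum in_i=\frac52d+2(N_0-N_1)+6n_5$. On the other hand, Proposition \ref{p:weights}(ii) says that $\sum in_i=6\Tr(L_\nu)+\frac14(1-2\nu)d$. So
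\begin{equation}\label{eq:five}
n_5=\Tr(L_\nu)-\frac{9+2\nu}{24}\,d+\frac{N_1-N_0}3 .
\end{equation}
Finally $I_0=I_1\cup\{0,m\}$, so $\Tr(L_0)-\Tr(L_1)=\{-m/4\}=2\delta$. Counting residues modulo $3$, we obtain the values
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
\nu&d&\Tr(L_\nu)&N_0&N_1\\ \hline
0&p^r+1&\frac12\Tr(L)+\delta&\frac d3+\epsilon_+&\frac d3+\epsilon_+\\
1&p^r-1&\frac12\Tr(L)-\delta&\frac d3-\epsilon_-&\frac d3+2\epsilon_-
\end{array}
\]
Substituting them in \eqref{eq:five} and \eqref{eq:four} gives Table \ref{table}.
\end{proof}

\begin{cor}\label{c:limit}
As $p^r\to\infty$, whether through $p$ or through $r$, the proportions $\mu_k/\dim\rho$ for $k=\frac12,\frac32,\dots,\frac{23}2$ tend to
\[
\tfrac1{48}\,(0,\,1,\,3,\,5,\,7,\,8,\,8,\,7,\,5,\,3,\,1,\,0).
\]
\end{cor}

\begin{proof}
Theorem \ref{t:TrL} and the classical bound $h_p=O(\sqrt p\log p)$ give $\Tr(L)=p^r+O(p^{r/2}\log p)$. Now divide the entries of Table \ref{table} by $2p^r$.
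\end{proof}

\begin{rmk}
The authors of \cite{CFK} ask for a conceptual reason for this distribution, and the proof offers one. Its generating function factors as
\[
\tfrac1{48}\,t^{3/2}(1+t^2)(1+t^2+t^4)(1+t)^3 .
\]
The factors $1+t^2$ and $1+t^2+t^4$ appear because the weights of the theta derivatives form a progression of step $2$, and so are evenly spread modulo $4$ and modulo $6$. With only five weights available in each parity, what remains is linear in $t^2$. The limiting mean weight $6$ forces it to be proportional to $1+3t^2$ for $\nu=0$ and to $3+t^2$ for $\nu=1$. The two parities combine as $(1+3t^2)+t(3+t^2)=(1+t)^3$.
\end{rmk}

\end{document}
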